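\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}

\begin{document}
\title{The optimal order of the least singular value\\ of sparse random combinatorial matrices and their shifts}
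\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be an $n\times n$ zero-one matrix with independent rows, each uniform among the vectors with $d\le n/2$ ones. For $|z|\le d/2$ and every $K$ we show that $s_n(M_n-zI)\le t\sqrt d/n$ has probability at most $C_K(t+d^{-K})$, plus the probability of a zero column if $|z|<2$. No lower bound on $d$ is imposed, and a similar estimate holds for every singular value. It follows that $s_n(M_n)$ is of order $\sqrt d/n$ as soon as $d-\log n\to\infty$. It also follows that the circular law holds whenever $\min\{d,n-d\}\to\infty$, as conjectured by Li, Litvak and Yu.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_n$ be the $n\times n$ matrix whose rows are the indicators of independent uniform $d$-element subsets of $\{1,\dots,n\}$. It is known as the \emph{random combinatorial matrix}, and it is the adjacency matrix of a random digraph with all out-degrees equal to $d$. We write $s_1\ge\dots\ge s_n$ for singular values and $\Omega_0$ for the event that $M_n$ has a zero column, so that $\P(\Omega_0)\le ne^{-d}$. Li, Litvak and Yu \cite[Theorem~1.1]{LLY} proved that for $C\log n\le d\le n/2$ and $|z|\le\sqrt d\log\log d$,
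\begin{equation}\label{old}
\P\big(s_n(M_n-zI)\le n^{-\beta}\big)\le C/\sqrt d\qquad\text{for some } 2<\beta\le C\log\log n .
\end{equation}
The following theorem improves the threshold, the probability, and the ranges of $d$ and $z$.

\begin{thm}\label{main}
For every $K\ge1$ there is a constant $C_K$ with the following property. Let $1\le d\le n/2$, $1\le k\le n$, $t\ge0$, and let $z\in\C$ satisfy $|z|\le d/2$. If $|z|\ge2$, then
\[
\P\Big(s_{n-k+1}(M_n-zI)\le t\,\frac{k\sqrt d}{n}\Big)\le C_K\big(t+d^{-K}\big).
\]
If $|z|<2$, the same bound holds for the intersection of this event with $\Omega_0^c$.
\end{thm}

\begin{remark}
Taking $k=1$ and $t=d^{-1/2}$ gives \eqref{old} with $\beta=1$. This holds for all $|z|\le d/2$ when $2\log n\le d\le n/2$, and for all $d\le n/2$ when $2\le|z|\le d/2$.
\end{remark}

\begin{remark}
At $z=0$ neither the scale $\sqrt d/n$ nor the exclusion of $\Omega_0$ can be improved, by Corollary~\ref{threshold}. We do not claim that the term $d^{-K}$ is optimal. One expects an exponentially small term, which is known for $z=0$ and $d$ proportional to $n$ \cite{Tran}. In particular, the conjectures on the exact asymptotics of the singularity probability in \cite[Section~8]{LLY} are not settled here.
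\end{remark}

The invertibility problem for $M_n$ goes back to Nguyen \cite{Ng}. For $d$ proportional to $n$, the order of $s_n(M_n)$ was found by Tran \cite{Tran} (lower bound) and by Li, Litvak and Yu \cite{LLY2} (upper bound). Ferber, Kwan and Sauermann \cite{FKS} showed that $M_n$ is invertible with probability $1-o(1)$ if $(1+\ep)\log n\le d\le n/2$. To our knowledge, \eqref{old} was the best lower bound on $s_n$ in the sparse range. Even for independent entries, the bound of Basak and Rudelson \cite{BR} is smaller than $\sqrt d/n$ by a factor $\exp(-C\log(n/d)/\log d)$. Theorem~\ref{main} has no such loss, and it identifies the threshold.

\begin{corollary}\label{threshold}
Let $1\le d\le n/2$. Then $\P(\Omega_0)\le\P(\det M_n=0)\le\P(\Omega_0)+C_Kd^{-K}$ for every $K$, and
\[
\P\big(s_n(M_n)>2t^{-2}\sqrt d/n\big)\le Ct\qquad\text{for all } t\ge d^{-1/6}.
\]
Consequently $\P(\det M_n=0)\to0$ if and only if $d-\log n\to\infty$. In that case both $ns_n(M_n)/\sqrt d$ and its reciprocal are bounded in probability.
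\end{corollary}

The circular law for $M_n$ was proved in the dense case by Nguyen and Vu \cite{NV2}, and for $\log^{2+\ep}n\le d=o(n)$ in \cite{LLY}. Our second application is \cite[Conjecture~3.9]{LLY}, with its hypothesis written symmetrically in $d$ and $n-d$.

\begin{corollary}\label{circ}
If $\min\{d,n-d\}\to\infty$, then the empirical spectral distribution of $M_n/\sqrt{d(1-d/n)}$ converges in probability to the uniform distribution on the unit disk.
\end{corollary}

For independent entries and for regular digraphs the corresponding results are in \cite{RT,SSS} and \cite{LLTTY}. Regular digraphs of fixed degree were recently treated by He and Huang \cite{HH}.

We now describe the proof. The arguments of \cite{BR,LLY} deal with all approximate null vectors at once, and pass from the largest coordinate to a typical one through about $\log n/\log d$ scales. Each scale costs at least a constant factor. We study only one, randomly chosen, approximate null vector. It lies in a subspace of dimension about $\ell$ that does not depend on a prescribed set of $\ell$ equations. Low-dimensional projections independent of some of the equations were used for eigenvectors by Rudelson and Vershynin \cite{RV15}. Here this property shows that the mass of the vector sits on coordinates at most $d^{O(1)}$ times their quadratic mean.

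For right null vectors the argument is short, because the rows are independent. For left null vectors we shuffle pairs of columns, in the spirit of Cook \cite{Cook}, and prove square-root cancellation jointly along paths of the graph. Working with paths avoids a union bound over vertices, which is what permits bounded $d$.

After this only a bounded number of scales remain, and a net argument of the type used in \cite{BR} excludes almost constant vectors. A counting argument then gives small ball estimates at all scales polynomial in $d$, for complex $z$ as well. It combines the level set method of Hal\'asz \cite{Hal} with the dual sets of inverse Littlewood--Offord theory (see \cite{NV1}). The last step is a regularized form of the invertibility via distance argument of \cite{RV08}.

Section~\ref{prelim} contains preliminaries, and Section~\ref{seccirc} derives the circular law from Theorem~\ref{main}. Section~\ref{secnorm} gives a substitute for the operator norm bound, which fails when $d\ll\log n$. Sections~\ref{secflat}--\ref{secsb} carry out the steps just described. Theorem~\ref{main} is proved in Section~\ref{secmain}, and Corollary~\ref{threshold} in Section~\ref{secthr}.

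\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}

We fix $K$, which we may take to be an integer, and put $H=10K+65$. Positive constants $C,c$ depend only on $K$ and may change from line to line. We assume that $d\le n/2$ and that $d$ is large in terms of $K$, since otherwise Theorem~\ref{main} is trivial. \emph{With high probability} means with probability at least $1-Cd^{-K}$.

Write $M=M_n$, $A=M-zI$, $p=d/n$ and $X=M-pE_n$, where $E_n$ is the all-ones matrix. The letter $B$ stands for $M$ or $M^T$. The $i$-th row of $M$ is $R_i$, with support $N(i)$. The $j$-th column has support $T(j)$ and sum $d_j$, and $D(S)=\sum_{j\in S}d_j$. Let $\cO_z$ be $\Omega_0^c$ if $|z|<2$, and the whole probability space otherwise.

For $x\in\C^n$, $x^*$ is the non-increasing rearrangement of $(|x_j|)$. Besides the usual norms $\|x\|_q$ we use
\[
\tn x_q=\Big(\frac1n\sum_j|x_j|^q\Big)^{1/q},\qquad \tau_k(x)=\Big(\frac1n\sum_{j\ge k}(x_j^*)^2\Big)^{1/2}.
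\]
We call $x$ \emph{normalized} if $\tn x_2=1$. For a deterministic $x$ put $\cL_x(r)=\sup_{v\in\C}\P(|R_1x-v|\le r)$.

\subsection{Concentration}

Hoeffding's comparison of sampling with and without replacement \cite[Theorem~4]{Hoe} gives
\begin{equation}\label{hoe}
\E e^{\lambda|N(i)\cap S|}\le\exp\big(p|S|(e^\lambda-1)\big),\qquad\lambda\in\R .
\end{equation}
Let $\cP$ be a set of $m$ positions lying in columns from $S$. The same comparison, applied to the unspecified ones in each row, gives for $\lambda\ge0$
\begin{equation}\label{cond}
\P(M=1\text{ on }\cP)\le p^m,\qquad
\E\big(e^{\lambda D(S)}\mid M=1\text{ on }\cP\big)\le\exp\big(\lambda m+d|S|(e^\lambda-1)\big).
\end{equation}
The events that two given columns vanish are negatively correlated. So, with $q=n(1-p)^n$, the second moment method gives
\begin{equation}\label{zero}
\P(\Omega_0)\ge q/(1+q).
\end{equation}

A bound on characteristic functions similar to the next one is used in \cite{Tran}.

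\begin{lemma}\label{char}
Let $w\in\R^n$. Fix $\lfloor n/2\rfloor$ disjoint pairs $\{j,j'\}$, and let $a$ be the average of $\sin^2((w_j-w_{j'})/2)$ over these pairs. Then $|\E e^{iR_1w}|\le e^{-cda}$.
\end{lemma}

\begin{proof}
Call a pair split if it has exactly one element in $N(1)$, and let $s$ be the number of split pairs. Given $s$, these pairs form a uniform $s$-subset, and their chosen elements are independent and uniform. By Maclaurin's and Jensen's inequalities,
\[
|\E e^{iR_1w}|\le\E\prod_{\text{split}}\Big|\cos\frac{w_j-w_{j'}}2\Big|\le\E(1-a/2)^s\le(\E e^{-s})^{a/2}.
\]
We have $\E s\ge d/2$, and replacing one element of $N(1)$ changes $s$ by at most $2$. Azuma's inequality gives $\P(s\le d/4)\le e^{-cd}$, so $\E e^{-s}\le e^{-cd}$.
\end{proof}

We also couple $M$ with a matrix $\cB$ of independent Bernoulli$(p)$ entries. For each row take an independent $b\sim{\rm Bin}(n,p)$, and add or delete ones uniformly at random until there are $b$ of them. Let $\kappa=\E(b-d)_+=\E(d-b)_+\le\sqrt d/2$. A one is deleted with probability $\kappa/d$ and a zero is filled with probability $\kappa/(n-d)$. Hence
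\begin{equation}\label{couple}
\E\|M-\cB\|_{HS}^2\le n\sqrt d,\qquad \E(\cB-pE_n\mid M)=\alpha X,\qquad\alpha=1-\frac{\kappa}{d(1-p)}\ge\frac12 .
\end{equation}

\subsection{Generic vectors}

\begin{defn}
A random vector $x$ with $\tn x_2\le1$, defined jointly with $M$, is \emph{$B$-generic} if the following holds for every $J\subset[n]$. The pair $(M,x)$ can be realized together with a random complex subspace $V_J\ni x$ of dimension at most $|J|+2$, such that $V_J$ and $B$ are conditionally independent given the rows of $B$ outside $J$.
\end{defn}

For $\eta>0$ and a matrix $F$ with $n$ columns, put $\Pi(F)=\eta^2(F^*F+\eta^2I)^{-1}$.

\begin{lemma}\label{gauss}
Let $F$ be $B-zI$, or this matrix without its first row. Given $M$, let $x$ be a centered complex Gaussian vector with covariance $\Pi(F)$. Then $x/\tn x_2$ is $B$-generic. Moreover, given $M$, with probability at least $1/5$,
\begin{equation}\label{gs}
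\|x\|_2^2\ge\tfrac14\tr\Pi(F)\qquad\text{and}\qquad\|Fx\|_4^4\le n(3\eta)^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\{(x,x'):Fx=\eta x'\}$. The first component of a standard Gaussian vector in $W$ has density proportional to $\exp(-\|x\|_2^2-\eta^{-2}\|Fx\|_2^2)$, so it has the law of $x$.

Let $W^+\supset W$ be the space defined by the equations with indices outside $J$. Given these equations, take $|J|+1$ independent standard Gaussian vectors $\gamma_j$ in $W^+$, independent of $B$. Since $\dim(W^+\ominus W)\le|J|$, there are coefficients with $\sum|c_j|^2=1$ and $\sum c_j\gamma_j\in W$. They can be chosen as functions of $B$ and of the projections of the $\gamma_j$ on $W^+\ominus W$. Given $B$, these projections are independent of the projections on $W$. So $\sum c_j\gamma_j$ is standard Gaussian in $W$. Take for $V_J$ the span of the first components of the $\gamma_j$.

Since $\E\|x\|_2^4\le2(\tr\Pi(F))^2$, the Paley--Zygmund inequality gives the first bound in \eqref{gs} with probability at least $1/4$. The coordinates of $Fx=\eta x'$ have variance at most $\eta^2$. Hence the second bound fails with probability at most $2/81$.
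\end{proof}

\section{Proof of Corollary \ref{circ}}\label{seccirc}

The matrices $M$ and $E_n-M$ preserve $\C\1$ and induce opposite maps on the quotient. So we may assume $d\le n/2$. Put $\sigma^2=d(1-p)$, and let $\nu_{n,w}$ be the empirical distribution of the singular values of $M/\sigma-wI$. Let $\nu_w$ be the limit of the corresponding measures for the normalized real Ginibre matrix. By Girko's Hermitization \cite[Lemma~4.3 and Section~4]{BC}, it suffices to show two things for each $w\ne0$: that $\nu_{n,w}\to\nu_w$ weakly in probability, and that $\int\log^2s\,d\nu_{n,w}$ is bounded in probability.

For the first, \eqref{couple} and the Hoffman--Wielandt and rank inequalities allow us to replace $M/\sigma$ by $Y=(\cB-pE_n)/\sigma$. The entries of $Y$ are independent and centered, with variance $1/n$, and $\E|Y_{ij}|^m\le\sigma^{2-m}/n$ for $m\ge2$. In the expected normalized trace of a word in $Y,Y^T$, the terms containing some entry at least three times therefore contribute $O(1/\sigma)$. The other terms are the same as for the Ginibre matrix. Thus $\E\nu_{n,w}$ converges in moments to the compactly supported measure $\nu_w$. Replacing a row changes the number of singular values below any level by at most one, so the bounded differences inequality gives convergence in probability.

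For the second, note that $\int s^2d\nu_{n,w}\le4+2|w|^2$, so only small $s$ matter. For large $n$, Theorem~\ref{main} applies to $z=\sigma w$, with $|z|\ge2$. Let $N_k$ be the number of singular values of $A$ not exceeding $t_0k\sqrt d/n$. For a small constant $t_0$ we have $\P(N_k\ge k)\le1/2$. By bounded differences again,
\[
\P(N_k\ge k+n^{2/3})\le2\exp(-cn^{1/3}).
\]
So with probability $1-o(1)$ we have $s_{n-j+1}(A)\ge cj\sqrt d/n$ for all $j\ge4n^{2/3}$. Also $s_n(A)\ge1/n$ with probability $1-C/\sqrt d$. On these events
\[
\int_0^1\log^2s\,d\nu_{n,w}\le Cn^{-1/3}\log^2n+\frac Cn\sum_{j\le n}\log^2(Cn/j)\le C.\qquad\qed
\]

\section{Operator norm on bounded vectors}\label{secnorm}

We use the following case of a theorem of Le, Levina and Vershynin \cite[Theorem~2.1]{LLV}, applied to the bipartite graph of $\cB$. Let $r\ge1$. With probability at least $1-n^{-r}$ the following holds. If we delete all edges at some set of at most $10n/d$ vertices, and the remaining degrees are at most $2d$, then the resulting matrix $\cB'$ satisfies $\|\cB'-pE_n\|\le Cr^{3/2}\sqrt d$.

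\begin{prop}\label{norm}
With high probability, for $Y\in\{X,X^T\}$ and all $u\in\C^n$,
\begin{equation}\label{nrm}
\tn{Yu}_2\le C\sqrt d\,\max\{\tn u_2,\ d^{-H}\|u\|_\infty\}.
\end{equation}
\end{prop}

\begin{proof}
For a matrix $Y$ let $\Phi(Y)$ be the supremum of $\max\{\tn{Yu}_2,\tn{Y^Tu}_2\}$ over $\tn u_2\le1$, $\|u\|_\infty\le d^H$. This is a norm, and $\Phi(Y)\le\|Y\|$. Also $\Phi(Y)\le d^H\Sigma(Y)$, where $n\Sigma(Y)^2$ is the sum of the squared $\ell_1$-norms of all rows and columns of $Y$.

Obtain $\cB'$ by deleting all edges at the vertices of degree greater than $2d$. By Chernoff's bound, a given vertex is such a vertex or is adjacent to one with probability at most $e^{-cd}$. Hence there are at most $10n/d$ such vertices with probability $1-e^{-cd}$. By Cauchy--Schwarz, also $\E\Sigma(\cB-\cB')^2\le e^{-cd}$. Finally $\E\Sigma(\cB-pE_n)^2\le Cd^2$. Taking $r=2(H+K+3)$, we obtain
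\[
\E\big(\Phi(\cB-pE_n)-C\sqrt d\big)_+\le d^He^{-cd}+Cd^{H+1}(n^{-r}+e^{-cd})^{1/2}\le d^{-K}.
\]
By \eqref{couple} and Jensen's inequality, $\E(\Phi(X)/2-C\sqrt d)_+\le d^{-K}$. Now apply Markov's inequality.
\end{proof}

\section{Graph properties and flatness of generic vectors}\label{secflat}

The goal of this section is the following theorem.

\begin{thm}\label{flat}
Let $z\in\C$ and let $x$ be $B$-generic. With high probability,
\[
\tn{(B-zI)x}_4\le\sqrt d\quad\Longrightarrow\quad\tn x_{5/2}\le d^{K+6},
\]
provided, in the case $B=M$, that $\cO_z$ occurs.
\end{thm}

\subsection{Auxiliary lemmas}

For a nonempty $S\subset[n]$ let $c(S)$ be the number of $i\in S$ with $N(i)\cap S=\emptyset$, and put $L(S)=c(S)\log(en/|S|)$. We set $L(\emptyset)=0$.

\begin{lemma}\label{deg}
With high probability, every $S$ with $|S|\le n/d$ satisfies
\[
\frac{d|S|}{100}-\frac{L(S)}{80}\le D(S)\le10d|S|+L(S).
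\]
\end{lemma}

\begin{proof}
Fix $v=|S|$ and the value $m$ of $c(S)$, and put $L=m\log(en/v)$. Choose $S$, then $v-m$ of its elements $i$, and for each of them a position $(i,j)$ with $j\in S$. The sum over all choices of the probability that $M=1$ at these positions is at most
\[
\binom nv2^v(vp)^{v-m}\le(2ed)^ve^L .
\]
Condition on such an event. By \eqref{cond} with $\lambda=1$, the upper bound fails with probability at most $e^{-8dv-L}$. The lower bound can fail only if $L<0.8dv$ and $D(S)<dv/100$. Apply \eqref{hoe} with $\lambda=-5$ to the rows outside $S$, of which there are at least $n(1-1/d)$. It shows that $D(S)<dv/100$ has probability at most $e^{-0.9dv}$. Summing over $m$ and $v$ gives a total of at most $e^{-cd}$.
\end{proof}

\begin{lemma}\label{own}
With high probability the following holds for every set $S$ of at most $n/d^{2K+7}$ rows. There are pairwise disjoint sets $O(i)\subset N(i)$, $i\in S$, with $|O(i)|\ge d-6$.
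\end{lemma}

\begin{proof}
Consider submatrices $I\times J$ with $v=|I|+|J|\le n/d^{2K+5}$. The probability that one of them contains at least $3v/2$ ones is at most
\[
\sum_{v\ge1}\binom{2n}v(evp)^{3v/2}\le\sum_{v\ge1}(Cd^{-K-1})^v .
\]
Assume there is no such submatrix. For a nonempty $I\subset S$, let $J$ be the set of columns with at least two ones in the rows $I$. The number $m$ of ones in $I\times J$ satisfies $2|J|\le m\le\frac32(|I|+|J|)$. Thus $|J|\le3|I|$ and $m\le6|I|$. So some $i\in I$ shares at most six columns with the rest of $I$. Let $O(i)$ consist of its other columns, remove $i$, and repeat, starting from $I=S$.
\end{proof}

\subsection{Proof of Theorem \ref{flat} for $B=M$}

If $|z|<2$ we may assume $d\ge0.9\log n$. Indeed, otherwise \eqref{zero} gives $\P(\cO_z)\le2n^{-0.1}\le Cd^{-K}$.

Let $\xi_i$ be the second largest of the numbers $|x_j|$, $j\in N(i)$. Let $P$ be the orthogonal projection on $V_{\{i\}}$. It has rank at most $3$ and is independent of $R_i$. Since $|x_j|^2\le n\|Pe_j\|_2^2$, the indices $j$ with $|x_j|>\theta$ lie in a set of size at most $3n/\theta^2$ that is independent of $R_i$. Hence
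\[
\P(\xi_i>\theta)\le5d^2\theta^{-4},\qquad\E\xi_i^{3.8}\le Cd^{1.9}.
\]
So with high probability $\tn\xi_{3.8}\le d^K$ and the conclusion of Lemma~\ref{deg} holds. Assume this, and also that $\cO_z$ occurs and $\tn{Ax}_4\le\sqrt d$.

Put $\ep_i=d\xi_i+|(Ax)_i|$. The $i$-th equation gives
\begin{equation}\label{rowrel}
\Big||zx_i|-\max_{j\in N(i)}|x_j|\Big|\le\ep_i .
\end{equation}
Let $S_\theta=\{j:|x_j|>\theta\}$, $Z_\theta=\{i:\ep_i>\theta/2\}$ and $\theta_0=4d^{K+1}$. Then $|S_\theta|\le n/\theta^2$ and $|Z_\theta|\le n(\theta_0/\theta)^{3.8}$. Let $U_\theta$ be the set of rows outside $Z_\theta$ that meet $S_\theta$. Such a row meets $S_\theta$ exactly once, and \eqref{rowrel} applies to it. Therefore
\begin{equation}\label{down}
D(S_\theta)\le|U_\theta|+d|Z_\theta|,\qquad U_\theta\subset\{i:|zx_i|>\theta/2\}.
\end{equation}
If $|z|\ge2$, then \eqref{rowrel} also shows that each $i\in S_\theta\setminus Z_\theta$ has $N(i)\cap S_{|z|\theta/2}\ne\emptyset$. Therefore
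\begin{equation}\label{up}
|S_\theta|\le D(S_{|z|\theta/2})+|Z_\theta|,\qquad c(S_\theta)\le|Z_\theta| .
\end{equation}

Let $\theta\ge\theta_0$ and $\zeta=n(\theta_0/\theta)^{3.6}$. If $|z|\ge2$, then $c(S_\theta)\le\min\{|S_\theta|,|Z_\theta|\}$ and $u\log(e/u)\le Cu^{0.95}$ give $L(S_\theta)\le C\zeta$. We distinguish three cases.

\emph{Case $|z|>d^{0.3}$.} By \eqref{up} and Lemma~\ref{deg}, $|S_\theta|\le10d|S_{|z|\theta/2}|+C\zeta$.

\emph{Case $2\le|z|\le d^{0.3}$.} By \eqref{down} and Lemma~\ref{deg}, $|S_\theta|\le(100/d)|S_{\theta/(2|z|)}|+C\zeta$.

\emph{Case $|z|<2$.} We claim that $|S_\theta|\le(400/d)|S_{\theta/16}|+Cd\zeta$. We may assume $d|Z_\theta|<|S_\theta|/10$. There are no zero columns, so \eqref{down} gives $|U_\theta|\ge0.9|S_\theta|$. The set $S=S_\theta\cup U_\theta$ is contained in $S_{\theta/4}$, and $c(S)\le|S\setminus U_\theta|\le|S|/1.9$. Since $\log n\le d/0.9$, we get $L(S)\le0.6d|S|$. Lemma~\ref{deg} and \eqref{down} now give
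\[
d|S_\theta|/400\le D(S)\le D(S_{\theta/4})\le|S_{\theta/16}|+d|Z_{\theta/4}|,
\]
which proves the claim.

Put $s=3.5$ in the first case and $s=3.2$ in the others, and let $F=\sup_{\theta>0}\theta^s|S_\theta|/n<\infty$. Since $0.3\cdot3.5>1>0.3\cdot3.2$, each case gives $F\le F/2+Cd\theta_0^s$. Hence $\tn x_{5/2}\le CF^{1/s}\le d^{K+2}$. \qed

\subsection{Cancellation in columns}

Let $y$ be $M^T$-generic. For a column $k$, let $\gamma_k$ be the least number $\gamma\ge1$ such that
\[
\Big|\sum_{l\in T(k)\setminus I}y_l\Big|\le\gamma\big(\|y_{T(k)\setminus I}\|_2+2d\big)\qquad\text{for all } I\subset[n],\ |I|\le1 .
\]
Put $D_k=\max\{1,d_k/d\}$ and $w_k=\gamma_k^2D_k$. The point of the next lemma is that the power of $d$ does not depend on $r$.

\begin{lemma}\label{joint}
Let $r\ge1$ and $1\le\ell\le n/8$. Let $k_1,\dots,k_\ell$ be distinct columns, and let $\cP$ be a set of $m\le2\ell$ positions in them. Then, with $C_r$ depending only on $r$,
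\[
\E\Big[1_{\{M=1\text{ on }\cP\}}\prod_{t\le\ell}w_{k_t}^r\Big]\le p^m(C_rd^{62})^\ell .
\]
\end{lemma}

\begin{proof}
Take distinct further columns $k_1',\dots,k_\ell'$. Put $U_t=T(k_t)\triangle T(k_t')$, and $\epsilon_{tl}=M_{lk_t}-M_{lk_t'}$ for $l\in U_t$. With the convention $0/0=0$, define
\[
\Gamma_t(y)=1+\max_{|I|\le1}\frac{\big|\sum_{l\in U_t\setminus I}\epsilon_{tl}y_l\big|}{\|y_{U_t\setminus I}\|_2}.
\]
If $\sum_{l\in T(k_t')}|y_l|\le2d$, then $\gamma_{k_t}\le\Gamma_t(y)$. At least $n/2$ columns have this property, since $\sum_k\sum_{l\in T(k)}|y_l|\le dn$. So all the $k_t'$ have it for a proportion at least $4^{-\ell}$ of the choices. Averaging over the choices, we see that it suffices to prove the lemma with $\Gamma_t(y)^2D_{k_t}$ in place of $w_{k_t}$ and with the $k_t'$ fixed.

Let $J=\{k_t,k_t':t\le\ell\}$. Condition on the columns outside $J$, on the sum of the columns $k_t$ and $k_t'$ for each $t$, and on $V_J$. This fixes the sets $U_t$ and the numbers $\Delta_t=d_{k_t}+d_{k_t'}$. The $\epsilon_{tl}$ are then independent uniform signs.

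Let $\mathcal T=\{t:|U_t|\le d^2\}$. For $t\in\mathcal T$ consider the real linear forms $\phi-jd^{-3}\psi$ on $V_J$. Here $j$ is an integer with $|j|\le d^3$, and $\phi,\psi$ range over the real and imaginary parts of the coordinates in $U_t$. There are at most $12d^7\ell$ forms in all, and $\dim_\R V_J\le8\ell$. Recall that $N$ forms on $\R^s$ have at most $\sum_{j\le s}2^j\binom Nj$ sign patterns, zero counting as a sign. So ours have at most $(3ed^7)^{8\ell}\le d^{60\ell}$ patterns.

Suppose $y,y'\in V_J$ have the same pattern, and fix $t\in\mathcal T$ and $I$. Among the real and imaginary parts of the coordinates in $U_t\setminus I$, the same $\psi$ has the largest modulus for $y$ and for $y'$. Either both restrictions to $U_t\setminus I$ vanish, or the vectors
\[
u=y_{U_t\setminus I}/|\psi(y)|,\qquad u'=y'_{U_t\setminus I}/|\psi(y')|
\]
satisfy $\|u\|_2\ge1$ and $\|u-u'\|_1\le2d^2\cdot d^{-3}\le1$. It follows that $\Gamma_t(y)\le2\Gamma_t(y')$.

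For a fixed $y'$ the variables $\Gamma_t(y')$ are independent, and Khintchine's inequality gives $\E\Gamma_t(y')^{2r}\le C_rd^2$ for $t\in\mathcal T$. Summing over one representative of each pattern, we find that the conditional expectation of $\prod_{t\in\mathcal T}\Gamma_t(y)^{2r}$ is at most $(C_rd^{62})^\ell$.

For $t\notin\mathcal T$ we use $\Gamma_t\le1+\sqrt{|U_t|}\le1+\Delta_t/d$, and for all $t$ we use $D_{k_t}\le1+\Delta_t/d$. These factors contribute at most $C_r^\ell e^{D(J)/d}$.

Finally, $\{M=1\text{ on }\cP\}$ is contained in the event that $M_{ik_t}+M_{ik_t'}\ge1$ for all $(i,k_t)\in\cP$. This event is determined by the conditioning, and it is a union of $2^m$ events prescribing $m$ ones. By \eqref{cond} with $\lambda=1/d$, the integral of $e^{D(J)/d}$ over it is at most $p^mC^\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{flat} for $B=M^T$}

Write $y$ for the generic vector. Put $\Lambda=d^{1/100}$ and $r=100(K+65)$.

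\emph{Step 1: weights of paths and cycles.} Let $G$ be the bipartite multigraph on rows and columns with an edge for every one of $M$, and with $n$ additional \emph{diagonal} edges $(i,i)$. A double edge counts as a cycle. The \emph{weight} of a cycle, or of a path between two rows, is the product of $w_k/\Lambda$ over its columns $k$. We consider only paths and cycles with at most $n/8$ columns. Let $\omega_i\ge1$ be the largest weight of a path starting at row $i$, the empty path included.

Fix the number $\ell\ge1$ of columns, and fix which of the $2\ell$ edges are diagonal. If $m$ edges are not diagonal, there are at most $n^m$ potential paths from a given row. There are also at most $n^m$ potential cycles in total, because $m\ge1$ for a cycle and a diagonal edge is determined by either endpoint. By Lemma~\ref{joint}, the expected sum of the $r$-th powers of the weights is in both cases at most
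\[
\sum_{\ell\ge1}\big(4d^2\cdot C_rd^{62}\Lambda^{-r}\big)^\ell\le d^{-K}.
\]
Lemma~\ref{joint} also gives $\E w_k^r\le C_rd^{62}$. Hence, with high probability,
\begin{equation}\label{weights}
\text{all cycles have weight at most }1,\qquad\tn\omega_r\le d,\qquad\tn w_r\le d .
\end{equation}
Assume \eqref{weights} and the conclusion of Lemma~\ref{own}. Assume also that $h=(M^T-zI)y$ satisfies $\tn h_4\le\sqrt d$.

\emph{Step 2: the large coordinates.} Let $f_i=|y_i|^2$, $\Theta=d^{2K+7}$ and $S=\{i:f_i>\Theta\}$. Then $|S|\le n/\Theta$, so Lemma~\ref{own} provides the sets $O(i)$. By the definition of $w_k$, for $|I|\le1$,
\begin{equation}\label{colrel}
\Big|\sum_{l\in T(k)\setminus I}y_l\Big|^2\le\frac{2w_k}{D_k}\sum_{l\in(T(k)\cap S)\setminus I}f_l+4d\Theta w_k .
\end{equation}

We define a digraph on $S$ whose arcs are labelled by columns.
\begin{itemize}
\item If $|z|>d^{0.3}$, draw an arc labelled $i$ from $i$ to each $l\in T(i)\cap S$.
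\item If $|z|\le d^{0.3}$, then for each $k\in O(i)$ draw an arc labelled $k$ from $i$ to each $l\in(T(k)\cap S)\setminus\{i\}$, and one from $i$ to $k$ if $k\in S$.
\end{itemize}
Each arc consists of two distinct edges of $G$ at its label, and arcs leaving different rows have different labels. So directed paths and cycles are paths and cycles of $G$, with at most $|S|\le n/8$ columns. Let $\omega_i'$ be the supremum of the weights of all directed walks from $i$. Erasing cycles and using \eqref{weights}, we get
\begin{equation}\label{lyap}
1\le\omega_i'\le\omega_i,\qquad w_k\omega_l'\le\Lambda\omega_i'\quad\text{for every arc from $i$ to $l$ labelled $k$}.
\end{equation}
Put $g_i=f_i/\omega_i'$ for $i\in S$, and $g_i=0$ otherwise. Put $b_k=d\Theta w_k+|h_k|^2$, so that $\tn b_2\le2d^2\Theta$.

\emph{Step 3: contraction.} Define operators $W',W''$ by
\[
(W'u)_k=\frac1{D_k}\sum_{l\in S:\ k\in O(l)}u_l,\qquad(W''u)_k=\frac1{D_k}\sum_{l\in S:\ k\in N(l)\setminus O(l)}u_l .
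\]
The row sums of $W'$ are at most $1$ and its column sums at most $d$. For $W''$ the corresponding bounds are $d$ and $6$. By Schur's test,
\[
\|W'+W''\|_{2\to2}\le4\sqrt d,\qquad\|W''\|_{3/2\to3/2}\le4d^{1/3}.
\]

Suppose $|z|>d^{0.3}$. For $i\in S$ we have $zy_i=\sum_{l\in T(i)}y_l-h_i$. By \eqref{colrel} and \eqref{lyap},
\[
|z|^2g_i\le C\Lambda\big((W'+W'')g\big)_i+Cb_i .
\]
Since $\Lambda\sqrt d=d^{0.51}$ and $|z|^2>d^{0.6}$, this gives $\tn g_2\le d^2\Theta$.

Suppose $|z|\le d^{0.3}$. For $i\in S$ and $k\in O(i)$ we have $y_i=zy_k+h_k-\sum_{l\in T(k)\setminus\{i\}}y_l$. Using \eqref{colrel}, \eqref{lyap} and $w_k\ge1$, we get
\[
g_i\le C\Lambda|z|^2g_k+C\Lambda(W''g)_k+Cb_k .
\]
Take the $\ell_{3/2}$-norm over all these pairs $(i,k)$. Each $i\in S$ occurs at least $d-6$ times and each $k$ at most once, so
\[
(d-6)^{2/3}\tn g_{3/2}\le Cd^{0.61}\tn g_{3/2}+Cd^2\Theta .
\]

In both cases $\tn g_{3/2}\le d^2\Theta$. By H\"older's inequality,
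\[
\tn y_{5/2}^2=\tn f_{5/4}\le\Theta+\tn g_{3/2}\tn\omega_{15/2}\le2d^3\Theta\le d^{2K+12}.\qquad\qed
\]

\section{Flat null vectors are not almost constant}\label{secspread}

\begin{thm}\label{spread}
There are constants $c_0,\delta,\rho\in(0,1)$ and $C_0$ such that for $|z|\le d/2$ the following holds with high probability. Let $x$ be any normalized vector with $\tn x_{5/2}\le d^{K+6}$ and $\tn{(B-zI)x}_2\le c_0\sqrt d$. Then $|z|\le C_0\sqrt d$ and
\begin{equation}\label{spr}
|\{j:|x_j-\lambda|\ge\rho\}|\ge\delta n
\end{equation}
holds for $\lambda=0$ if $B=M^T$, and for every $\lambda\in\C$ if $B=M$.
\end{thm}

A normalized vector that satisfies \eqref{spr} for every $\lambda$ will be called \emph{spread}.

\subsection{Individual probability}

\begin{lemma}\label{indiv}
Let $1\le k\le n/d$. Let $u\in\C^n$ have at most $n/2$ nonzero coordinates, and suppose $\sum_j\min\{|u_j|^2,1\}\ge k/4$. Then $\P(\|Bu-v\|_2^2\le ckd)\le e^{-ckd}$ for every $v\in\C^n$.
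\end{lemma}

\begin{proof}
Passing to real or imaginary parts, we may assume that $u,v$ are real and that $m=\sum_j\min\{u_j^2,1\}\ge k/8$. For a standard Gaussian vector $g\in\R^n$,
\[
\E e^{-\|Bu-v\|_2^2/2}\le\E_g\big|\E_Me^{i\langle g,Bu\rangle}\big| .
\]
Put $Z(s)=\sum_j\sin^2(su_j/2)$, and apply Lemma~\ref{char} to each row of $M$. If $B=M$, pair every point of the support of $u$ with a point outside it. The inner expectation is then at most $\prod_ie^{-cpZ(g_i)}$ in modulus. If $B=M^T$, write $\langle g,Bu\rangle=\sum_iu_iR_ig$ and use one fixed pairing for all rows. This gives the bound $\prod_{\{j,j'\}}e^{-cpZ(g_j-g_{j'})}$.

In both cases we have at least $\lfloor n/2\rfloor$ independent factors $e^{-cpZ(s)}$, with $s$ centered Gaussian of variance $1$ or $2$. Since $\E Z(s)\ge cm$ and $Z(s)\le(1+s^2)m$, the Paley--Zygmund inequality gives $\P(Z(s)\ge ck)\ge c$. As $pk\le1$, each factor has expectation at most $1-cpk$. Thus $\E e^{-\|Bu-v\|_2^2/2}\le e^{-ckd}$, and Markov's inequality completes the proof.
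\end{proof}

\subsection{Nets}

\begin{lemma}\label{net}
Let $|z|\le C_0\sqrt d$ and $a\in(0,1]$. There are $b,\beta\in(0,a/4)$, depending only on $a,C_0,K$, such that the following holds for large $d$. Let $k\le n/d$ and $k'\le n/2$ be integers with $k,k'\ge n/d^H$ and $k'\log(en/k')\le\beta kd$. With probability at least $1-e^{-cd}$, either \eqref{nrm} fails or no normalized $u$ satisfies
\[
\tau_k(u)\ge a,\qquad\tau_{k'}(u)\le b,\qquad\min_{\lambda\in\C}\tn{(B-zI)u-\lambda\1}_2\le b\sqrt d .
\]
\end{lemma}

\begin{proof}
Let $u$ be such a vector, and assume \eqref{nrm}. Put $\varphi(u)^2=\frac1n\sum_j\min\{|u_j|^2,a^2n/k\}$. Then $\varphi(u)\ge a$. Indeed, if $(u_k^*)^2\ge a^2n/k$, the $k$ largest coordinates suffice. Otherwise $\varphi(u)\ge\tau_k(u)$.

Round the $k'$ largest coordinates of $u$ to the grid $b\sqrt{n/k'}\,\Z^2$, and replace the others by zero. The resulting vector $\tilde u$ takes at most $\binom n{k'}(C/b)^{2k'}$ values. It satisfies
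\[
\tn{u-\tilde u}_2\le2b,\qquad\|u-\tilde u\|_\infty\le\sqrt{n/k'}\le bd^H,\qquad\varphi(\tilde u)\ge a/2 .
\]
The matrix $B$ differs from $X$ or $X^T$ by a matrix with range $\C\1$. So \eqref{nrm} gives $\tn{(B-zI)\tilde u-\lambda\1}_2\le Cb\sqrt d$ for some $\lambda$. Necessarily $|\lambda|\le Cn$, and we may take $\lambda$ from a fixed set of $(Cn/b)^2$ points.

Let $b$ be a small multiple of $a$. Lemma~\ref{indiv}, applied to $a^{-1}\sqrt{k/n}\,\tilde u$, bounds the probability for each pair $(\tilde u,\lambda)$ by $e^{-ckd}$. Note that $kd\ge\max\{d,n/d^{H-1}\}\ge n^{1/H}$. So for small $\beta$ the number of pairs is at most $e^{ckd/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{spread}}

Assume \eqref{nrm}, and write $B=Y+pE_n$. Let $\bar x$ be the mean of the coordinates of $x$. The mean of the coordinates of $(B-zI)x$ equals $\frac1n(Y^T\1)^Tx+(d-z)\bar x$. Hence $|\bar x|\le C/\sqrt d$, and so $\tn{(Y-zI)x}_2\le C\sqrt d$.

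Put $k_0=\lceil n/d^H\rceil$. By H\"older's inequality, every set $S$ with $|S|<k_0$ satisfies
\begin{equation}\label{top}
\tn{x_S}_2^2\le d^{-H/5}d^{2K+12}=1/d .
\end{equation}
Let $x'$ be $x$ with its $k_0-1$ largest coordinates replaced by zero. Then $\tn{x'}_2^2\ge1/2$ and $\|x'\|_\infty\le d^H$. Taking the inner product of $(Y-zI)x$ with $x'$ gives
\[
|z|/2\le C\sqrt d+\tn{Y^Tx'}_2\le C\sqrt d .
\]
This defines $C_0$. From now on we may assume $|z|\le C_0\sqrt d$.

Put $k_{l+1}=\min\{k_l\lceil\sqrt d\rceil,\lfloor n/d\rfloor\}$ for $l<2H$, so that $k_{2H}=\lfloor n/d\rfloor$. Put $k_{2H+1}=\lceil\delta n\rceil$. Let $a_0=1/2$, and let $a_{l+1}$ be the number $b$ that Lemma~\ref{net} gives for $a=a_l$. If $\delta$ is small and $d$ is large, the lemma applies to each of the $2H+1$ pairs $(k_l,k_{l+1})$. Assume all its conclusions, and put $c_0=\rho=a_{2H+1}/2$.

Let $\lambda=0$ if $B=M^T$, and let $|\lambda|\le3$ if $B=M$. Then $\tn{x-\lambda\1}_2\ge0.9$, since $\bar x$ is small. Let $u$ be the normalization of $x-\lambda\1$. By \eqref{top}, $\tau_{k_0}(u)\ge1/2$. Since $M\1=d\1$, in both cases $(B-zI)u$ is within $a_{2H+1}\sqrt d$ of $\C\1$ in the norm $\tn\cdot_2$. By induction $\tau_{k_l}(u)\ge a_l$ for all $l$. In particular $u^*_{\lceil\delta n\rceil}\ge2\rho$, which gives \eqref{spr}. For $|\lambda|>3$, \eqref{spr} holds because at least $3n/4$ coordinates of $x$ have modulus at most $2$. \qed

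\section{Small ball probabilities}\label{secsb}

\begin{thm}\label{sb}
Let $|z|\le d/2$ and $d^{-K}\le t\le c_0$, and let $x$ be $M$-generic. With high probability the following holds: if $\cO_z$ occurs, $\tn x_2=1$ and $\tn{Ax}_4\le t\sqrt d$, then $\cL_x(t\sqrt d)\le Ct$.
\end{thm}

\subsection{Counting vectors with large concentration}

Identify $\C$ with $\R^2$. For a spread vector $x$ and $\theta\in\R^2$, put
\[
\Psi(\theta)=\frac1{n^2}\sum_{j,j'}\sin^2\frac{\langle\theta,x_j-x_{j'}\rangle}2 .
\]
For each $\theta$, some pairing in Lemma~\ref{char} has $a\ge\Psi(\theta)$, by averaging. So Esseen's inequality \cite{Ess} gives
\begin{equation}\label{ess}
\cL_x(r)\le Cr^2\int_{[-1/r,1/r]^2}e^{-cd\Psi(\theta)}\,d\theta .
\end{equation}
The function $\sqrt\Psi$ is even and subadditive, and $\sqrt{\Psi(\theta)}\le|\theta|$. At least $\delta n^2/2$ pairs satisfy $\rho\le|x_j-x_{j'}|\le2/\sqrt\delta$. Hence, exchanging the axes if necessary, $\Psi(h,0)\ge ch^2$ for $|h|\le c_1$, where $c_1\in(0,1)$ is a constant. Consequently, on a horizontal segment $\mathcal I$ of length at most $c_1$, the set $\{\Psi\le s^2\}$ has diameter at most $Cs$. It follows that
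\begin{equation}\label{seg}
\int_{\mathcal I}e^{-cd\Psi}\le C/\sqrt d .
\end{equation}
Together with \eqref{ess} this gives
\begin{equation}\label{base}
\cL_x(r)\le Cr/\sqrt d\qquad\text{for } r\ge1 .
\end{equation}

\begin{lemma}\label{count}
Let $d^{-K}\le\ep\le1$ and $\beta\ge\ep$. The spread vectors with $\cL_x(\ep)\ge\beta/\sqrt d$ can be covered by at most $(C/\beta)^n$ sets of $\ell_\infty$-diameter at most $\ep$.
\end{lemma}

\begin{proof}
Let $x$ be such a vector, and let $1/(2\log d)\le\mu\le1$. Put $S=\{\Psi\le\mu^2\}\cap[-1/\ep,1/\ep]^2$. Cut the horizontal lines of this square into segments of length between $c_1/2$ and $c_1$. A segment that meets $\{\Psi\le\mu^2/4\}$ meets $S$ in length at least $c\mu$, since $\sqrt\Psi$ is $1$-Lipschitz. On such segments we use \eqref{seg}, and on the others we use $\Psi>\mu^2/4$. Then \eqref{ess} gives
\[
\frac\beta{\sqrt d}\le\frac{C\ep^2|S|}{\mu\sqrt d}+Ce^{-cd\mu^2},\qquad\text{hence}\qquad\ep^2|S|\ge c\mu\beta .
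\]
In particular $\beta\le C$.

Let $\mathcal Z$ be the set of points of $(\ep/100)\Z^2$ of modulus at most $2\sqrt n$, so that $|\mathcal Z|\le n^C$. Let $\tilde x\in\mathcal Z^n$ be the rounding of $x$. Put $F(w)=|S|^{-1}\int_Se^{i\langle\theta,w\rangle}d\theta$. This function is $(\sqrt2/\ep)$-Lipschitz, and $\int|F|^2=4\pi^2/|S|$ by Plancherel's theorem.

The average of $1-\operatorname{Re}F(x_j-x_{j'})$ over $j,j'$ is at most $2\mu^2$. So there is $j'$ such that $|F(x_j-x_{j'})|\ge3/4$ for all but $8\mu^2n$ indices $j$. With $w_0=\tilde x_{j'}$, these indices satisfy $|F(\tilde x_j-w_0)|\ge0.7$.

Sample $m=\lceil C\log n\rceil$ independent uniform points of $S$, and round them to points $\theta_1,\dots,\theta_m$ of $n^{-1}\Z^2$. By Hoeffding's inequality, for some outcome $F_m(w)=\frac1m\sum_se^{i\langle\theta_s,w\rangle}$ is within $0.2$ of $F$ on $\mathcal Z-w_0$. The set
\[
\mathcal A_\mu=\{w\in\mathcal Z:|F_m(w-w_0)|\ge1/2\}
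\]
then has three properties.
\begin{itemize}
\item It contains $\tilde x_j$ for all but $8\mu^2n$ indices $j$.
\item We have $|F(\cdot-w_0)|\ge1/4$ on the grid squares centered at its points. So $|\mathcal A_\mu|\le C/(\ep^2|S|)\le C/(\mu\beta)$.
\item It belongs to a family of at most $\exp(C\log^2n)$ sets that does not depend on $x$.
\end{itemize}

Use these sets for $\mu=2^{-l}$, $0\le l\le l_0$, where $\log d\le2^{l_0}<2\log d$. Define a weight on $\mathcal Z$ by
\[
\pi(w)=\beta\sum_{l\le l_0}4^{-l}1_{\mathcal A_{2^{-l}}}(w)+\ep^2(1+|w|)^{-3}.
\]
Then $\sum_w\pi(w)\le C$, and there are at most $C^n$ possible functions $\pi$.

If $l_j$ is the least $l$ with $\tilde x_j\in\mathcal A_{2^{-l}}$, then $\pi(\tilde x_j)\ge\beta4^{-l_j}$. By the first property, the sum of the $l_j$ is at most $Cn$. There are at most $8n/\log^2d$ indices for which $l_j$ is undefined. For these we use the last term of $\pi$, together with $\ep\ge d^{-K}$, $\beta\le C$ and $\sum_j\log(1+|\tilde x_j|)\le Cn$. We obtain $\prod_j\pi(\tilde x_j)\ge(c\beta)^n$. For a given $\pi$, at most $(C/\beta)^n$ points of $\mathcal Z^n$ satisfy this inequality.
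\end{proof}

\subsection{Proof of Theorem \ref{sb}}

By Theorems~\ref{flat} and \ref{spread} and Proposition~\ref{norm}, we may assume that $x$ is spread, that $|z|\le C_0\sqrt d$, and that \eqref{nrm} holds.

Put $r_l=td^{(l+1)/2}$, and let $l_*\le2K$ be the least $l\ge0$ with $r_l\ge1$. We show by downward induction that $\cL_x(r_l)\le L_lr_l/\sqrt d$ for constants $L_l\ge1$, outside an event of probability $e^{-n}$ at each step. The case $l=0$ is the theorem, and the case $l=l_*$ is \eqref{base}.

Let $l<l_*$ and $\ep=r_l$. Let $\mathcal V$ be the deterministic set of spread vectors $u$ with
\[
\cL_u(\ep\sqrt d)\le L_{l+1}\ep,\qquad\cL_u(\ep)>L_l\ep/\sqrt d .
\]
We must exclude $x\in\mathcal V$. By Lemma~\ref{count}, $\mathcal V$ has an $\ep$-net $\mathcal N\subset\mathcal V$ in $\ell_\infty$ of size at most $(C/(L_l\ep))^n$. If $u\in\mathcal N$ and $\|u-x\|_\infty\le\ep$, then
\[
Au=Ax+(X-zI)(u-x)+\lambda\1\qquad\text{with }|\lambda|\le d\ep .
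\]
Since $t\le\ep$, \eqref{nrm} gives $\tn{Au-\lambda'\1}_2\le C\ep\sqrt d$ for some $\lambda'$ in a fixed set of $Cd$ points.

Covering the plane by disks of radius $\ep\sqrt d$ shows that $\E\exp(-|R_iu-v|^2/(\ep^2d))\le CL_{l+1}\ep$ for every $v\in\C$. By independence of the rows and Markov's inequality, each pair $(u,\lambda')$ therefore has probability at most $(CL_{l+1}\ep)^n$. The union bound gives $Cd(CL_{l+1}/L_l)^n$. This is at most $e^{-n}$ if $L_l$ is a large multiple of $L_{l+1}$. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

We may assume $d^{-K}\le t\le c$ for a small constant $c$. Put $\eta=tk\sqrt d/n$ and
\[
\cE=\{s_{n-k+1}(A)\le\eta\}\cap\cO_z,\qquad\nu=\tr\Pi(A)=\tr\Pi(A^T).
\]
On $\cE$ we have $\nu\ge k/2$. Let $\rho'=\delta\rho^2/160$ and $G=\{i:\Pi(A^T)_{ii}\ge\rho'\nu/n\}$.

\emph{Step 1: the set $G$ is large.} Let $y$ be the Gaussian vector of Lemma~\ref{gauss} for $F=A^T$, and let $\hat y=y/\tn y_2$. Fix $M\in\cE$ with $|G|<\delta n/2$. The expected number of $i\notin G$ with $|y_i|^2\ge\rho^2\nu/(4n)$ is at most $\delta n/40$. So with probability at least $1/5-1/20$, this number is less than $\delta n/2$ and \eqref{gs} holds. In that case fewer than $\delta n$ coordinates of $\hat y$ have modulus at least $\rho$, while
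\[
\tn{A^T\hat y}_4\le3\eta\sqrt{8n/k}\le9t\sqrt d\le c_0\sqrt d .
\]
By Theorems~\ref{flat} and \ref{spread}, this outcome has total probability at most $Cd^{-K}$. Hence $\P(\cE,\ |G|<\delta n/2)\le Cd^{-K}$. The law of $A$ is invariant under simultaneous permutations of rows and columns, so Markov's inequality gives
\begin{equation}\label{red}
\P(\cE)\le Cd^{-K}+\frac2\delta\,\P(\cE,\ 1\in G).
\end{equation}

\emph{Step 2: one row.} Let $a$ be the first row of $A$, and let $A_1$ be the matrix of the other rows. By the Schur complement formula,
\[
\Pi(A^T)_{11}=\eta^2\big[(AA^*+\eta^2I)^{-1}\big]_{11}=\frac{\eta^2}{\eta^2+a\Pi(A_1)a^*}.
\]
Also $\Pi(A_1)\ge\Pi(A)$. So on $\cE\cap\{1\in G\}$ we have
\[
a\Pi(A_1)a^*\le\frac{\eta^2n}{\rho'\nu}\le\frac{Ct^2kd}n,\qquad\tr\Pi(A_1)\ge\frac k2 .
\]
Let $x$ be the Gaussian vector of Lemma~\ref{gauss} for $F=A_1$, and let $\hat x=x/\tn x_2$. This vector is $M$-generic and independent of $R_1$. Given $M\in\cE\cap\{1\in G\}$, with probability at least $1/5-1/20$ both \eqref{gs} and $|ax|^2\le20\,a\Pi(A_1)a^*$ hold. Then, with $t'=Ct\le c_0$,
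\begin{equation}\label{last}
|R_1\hat x-z\hat x_1|\le t'\sqrt d,\qquad\tn{A\hat x}_4\le t'\sqrt d .
\end{equation}
Thus $\P(\cE,\ 1\in G)$ is at most $7$ times the probability that $\cO_z$ and \eqref{last} both occur. By Theorem~\ref{sb}, the latter probability is at most
\[
Cd^{-K}+\P\big(|R_1\hat x-z\hat x_1|\le t'\sqrt d,\ \ \cL_{\hat x}(t'\sqrt d)\le Ct'\big).
\]
Conditioning on $\hat x$ bounds the last term by $Ct'$. Together with \eqref{red}, this proves the theorem. \qed

\section{Singularity threshold and sharpness}\label{secthr}

\begin{proof}[Proof of Corollary \ref{threshold}]
The first assertion is Theorem~\ref{main} with $z=t=0$ and $k=1$. The criterion $d-\log n\to\infty$ follows from it, from $\P(\Omega_0)\le ne^{-d}$ and from \eqref{zero}. It remains to prove the upper bound on $s_n(M)$. We use a dual basis, as in the dense case \cite{LLY2}.

Take $K=1$ and assume $d^{-1/6}\le t\le c_0/2$. All events below are intersected with the event that $M$ is invertible, and rows are regarded as vectors of $\R^n$. For $j\ge2$ let $P_j$ be the orthogonal projection on the common kernel of the rows other than $R_1$ and $R_j$. It has rank $2$ when $M$ is invertible. The sum of those $n-2$ rows is annihilated by $P_j$, and comparing it with its mean gives $\E\|P_j\1\|_2^2\le2/p$. The covariance matrix of a row is at most $2pI$. So for $i\in\{1,j\}$,
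\[
\E\big[\|P_jR_i\|_2^2\,1_{\{\operatorname{rank}P_j=2\}}\big]\le4p+p^2\E\|P_j\1\|_2^2\le6p .
\]
Hence $\|P_jR_i\|_2\le\sqrt{p/t}$ outside an event of probability $6t$.

The vectors $g_j=P_jR_j/\|P_jR_j\|_2^2$ form the basis dual to $R_2,\dots,R_n$ in the span of these rows. The normalization $\hat g_j$ of $g_j$ does not depend on $R_1$. After we replace it by zero for singular $M$, it is $M$-generic. Indeed, take for $V_J$ the common kernel of the rows outside $J\cup\{1,j\}$, or $\{0\}$ if that kernel has dimension greater than $|J|+2$.

Suppose that $\|P_jR_j\|_2\le\sqrt{p/t}$ and $|\langle R_1,\hat g_j\rangle|\le t\sqrt d$. Then
\[
\tn{M\hat g_j}_4\le n^{-1/4}\big(t\sqrt d+\sqrt{d/t}\big)\le2t\sqrt d .
\]
By Theorem~\ref{sb} and independence, this happens with probability at most $Ct$. Therefore $|\langle R_1,g_j\rangle|\ge t^{3/2}$ outside an event of probability $Ct$. By Markov's inequality, outside an event of probability $Ct$ this holds for at least half of the indices $j\ge2$. Then
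\[
y=e_1-\sum_{j\ge2}\langle R_1,g_j\rangle e_j\qquad\text{satisfies}\qquad\|y\|_2\ge t^{3/2}\sqrt n/2 .
\]
On the other hand, $M^Ty$ is the component of $R_1$ orthogonal to the other rows. So $\|M^Ty\|_2\le\|P_2R_1\|_2\le\sqrt{p/t}$ outside an event of probability $6t$. Thus $s_n(M)\le2t^{-2}\sqrt d/n$ with probability at least $1-Ct$.
\end{proof}

\end{document}
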